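# Black holes in Hořava–Lifshitz gravity with general six-derivative couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the complete non-projectable Hořava–Lifshitz theory in 3+1 dimensions has asymptotically flat black holes with a regular universal horizon. All four- and six-derivative operators are allowed, and their backreaction is kept exactly. We assume that the scalar graviton is stable around flat space with $z=3$ scaling, that the coupling $\alpha$ of $(\nabla\ln N)^2$ is small, and that the black hole is large compared with the Lifshitz length. The solutions are stationary and spherically symmetric, have nonzero shift and a Newtonian $1/r$ tail, and trap signals of arbitrary speed. In the original theory without lapse gradients, for $\lambda\neq1$ and arbitrary quadratic and cubic curvature couplings, such black holes are given by convergent series.

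## 1. Introduction and results

Hořava's proposal [1] trades local Lorentz invariance for power-counting renormalizability. Spacetime carries a preferred foliation, the action has up to six spatial derivatives, and short waves travel arbitrarily fast. It is therefore not obvious that the theory has black holes.

In the non-projectable version the lapse $N$ depends on position. Blas, Pujolàs and Sibiryakov [2] showed that the extra scalar mode becomes well behaved when terms built from $a_i=\nabla_i\ln N$ are included. We call the theory with these terms *complete*.

Kiritsis and Kofinas [3] solved the static spherically symmetric equations without these terms. They kept general curvature-squared couplings, and set to zero the shift and all six-derivative couplings except the Cotton term. Their generic solution has a Newtonian tail, but its horizon does not trap particles with ultra-luminal dispersion. They left open the meaning of a black hole in this setting, and the solutions of the theory of [2]. Cubic curvature terms were added in [4] and the term $a_ia^i$ in [5], both at zero shift. Capasso and Polychronakos [6] restored the shift for softly broken detailed balance, and solved the cases $\lambda=1$ and $\lambda=1/3$.

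In the two-derivative limit the picture is known. Black holes were constructed numerically in [7,8,9], and exactly at special couplings in [10]. They contain a *universal horizon* [8,9,11], a compact leaf of the foliation that no signal can cross outwards.

Whether this horizon survives the higher-derivative terms is harder to decide, because they are a singular perturbation. Outside the universal horizon lies a spin-0 horizon, where the two-derivative equations degenerate. Between the two, the new terms support stationary waves whose wavelength tends to zero at the universal horizon. Misonoh and Maeda [12] studied three four-derivative operators numerically. When $R^2$ was included, they found a singularity in place of the universal horizon. Black holes with higher-derivative terms have also been studied in projectable models in 2+1 dimensions [13,14]. We know of no earlier existence result for the complete theory in 3+1 dimensions.

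We consider the action

$$
I=\frac1{16\pi G}\int dt\,d^3x\sqrt g\,N\left[K_{ij}K^{ij}-\lambda K^2+R+\alpha\,a_ia^i+\epsilon^2V_4+\epsilon^4V_6\right].\tag{1.1}
$$

Here $\epsilon$ is the Lifshitz length, and $V_d$ is an arbitrary polynomial scalar of dimension $d$ built from $R_{ij}$, $a_i$ and $\nabla_i$. Parity-odd terms may be added, since they drop out in spherical symmetry. The ansatz is

$$
ds^2=-N(\ell)^2dt^2+\big(d\ell+b(\ell)\,dt\big)^2+r(\ell)^2d\Omega^2 .\tag{1.2}
$$

Our results are the following.

- Let $\lambda\notin[\frac13,1]$ and let $\alpha>0$ be small. For every $V_4,V_6$ with a stable $z=3$ scalar graviton, the complete theory has a one-parameter family of large, asymptotically flat black holes with a regular universal horizon (Theorem 3).
- No coupling is tuned, and the result is not an order-by-order expansion. Operators that do not contribute to the scalar propagator are unconstrained.
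- The original theory has such black holes for every $\lambda\ne1$ and arbitrary couplings algebraic in the curvature (Theorem 2). The absence of trapping found in [3] is therefore a feature of zero shift.

Section 2 describes the flat vacuum and section 3 the reduced equations. Sections 4 and 5 treat the two-derivative theory and the original theory. Sections 6 and 7 contain the general construction, and section 8 the open questions. The appendices derive the field equations, construct the two-derivative black hole and prove the linear estimates.

## 2. The theory around flat space

Put $\mu=\lambda-1$, $m=6+4/\mu$ and $D=-i\,d/d\ell$. A prime denotes $d/d\ell$. Consider a plane scalar perturbation with $N=e^{\phi}$ and spatial metric $d\ell^2+e^{2\chi}(dx_1^2+dx_2^2)$. The potential terms of (1.1) give the quadratic Lagrangian $(\chi',\phi')\,\mathsf M(\epsilon D)\,(\chi',\phi')^T$, with

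$$
\mathsf M(p)=\begin{pmatrix}P(p)&Q(p)\\Q(p)&W(p)\end{pmatrix},\qquad \mathsf M(0)=\begin{pmatrix}2&2\\2&\alpha\end{pmatrix}.
$$

The entries are even polynomials of degree at most four. Eliminating the lapse and the shift leaves $m\dot\chi^2-\chi'\Omega(\epsilon D)\chi'$. The dispersion relation is thus

$$
\omega^2=\frac{p^2\,\Omega(\epsilon p)}{m},\qquad \Omega=\frac{Q^2}{W}-P,\qquad\Omega_0\equiv\Omega(0)=\frac4\alpha-2 .
$$

Our assumption on the complete theory is that, for some $c_0>0$ and all real $p$,

$$
m>0,\qquad W(p)\ge c_0(1+p^2)^2,\qquad\Omega(p)\ge c_0(1+p^2)^2 .\tag{H}
$$

The first condition means $\lambda\notin[\frac13,1]$, and excludes a ghost. The second makes the linearized lapse equation invertible at every momentum. The third excludes gradient instabilities and gives $\omega^2\sim p^6$ in the ultraviolet.

For $0<\alpha<2$ these conditions define a nonempty open set of couplings. Indeed, $R^2$, $R\,\nabla\!\cdot\!a$, $(\nabla\!\cdot\!a)^2$ and their versions with two more gradients allow the $p^2$ and $p^4$ coefficients of $\mathsf M$ to be chosen freely. One admissible choice is $\mathsf M(p)=(1+p^4)\mathsf M(0)$.

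## 3. Stationary, spherically symmetric solutions with nonzero shift

Define

$$
a=\frac{N'}N,\quad\rho=\frac{r'}r,\quad\zeta=\frac1{r^2},\quad v=\frac bN,\quad k=v\rho,\quad j=\frac{b'}N,\quad\theta=j+2k .\tag{3.1}
$$

The eigenvalues of $-K^i{}_j$ are $j,k,k$, and the kinetic term is $T=j^2+2k^2-\lambda\theta^2$. Appendix A shows that the field equations are

$$
\begin{gathered}
v'=\theta-(a+2\rho)v,\qquad\theta'=-\frac{2vy_1}{\mu},\qquad\zeta'=-2\rho\zeta,\\
\rho'=y_1+a\rho-\rho^2,\qquad a'=y_2-2a\rho,
\end{gathered}\tag{3.2}
$$

$$
\big[\mathsf M(\epsilon D)+q\,e_1e_1^T\big]y=S\,e_1+\epsilon^2G_4+\epsilon^4G_6,\tag{3.3}
$$

$$
\mathcal C\equiv2\zeta-2\rho^2-4a\rho-\alpha a^2-T+\epsilon^2\mathcal C_4+\epsilon^4\mathcal C_6=0 .\tag{3.4}
$$

The second line of (3.2) defines $y=(y_1,y_2)^T$. Also $e_1=(1,0)^T$, and

$$
q=mv^2,\qquad S=2j^2+4k^2+\mu\theta^2-(2-\alpha)a^2 .
$$

Give $\rho$, $a$ and $d/d\ell$ dimension one, and $\zeta$ and $y$ dimension two. We need only three facts about the higher-derivative terms.

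**(P1)** $G_d$ and $\mathcal C_d$ are homogeneous polynomials of dimension $d$ in $\zeta,\rho,a,y$ and the derivatives of $y$. They have no linear monomials.

**(P2)** Every monomial in the second component of $G_d$ contains $\rho$, a component of $y$, or a derivative of one of these components.

**(P3)** Equations (3.2) and (3.3) imply that $r^2\mathcal C$ is constant.

### 3.1 Large distance asymptotics

We call a solution *asymptotically flat with mass parameter $M$* if, as $\ell\to+\infty$, we have $r\to\infty$ and

$$
N^2=1-\frac{2M}r+o(r^{-1}),\qquad r'^2=1-\frac{2M}r+o(r^{-1}),\qquad b=O(r^{-2}).\tag{3.5}
$$

### 3.2 Universal horizons

Suppose that $N\sim e^{\kappa\ell}$ as $\ell\to-\infty$. Set $\tau=\int_{-\infty}^\ell N\,d\ell$ and $t_+=t+\int d\ell/(N+b)$. The metric and the unit normal to the leaves become

$$
ds^2=-(N^2-b^2)\,dt_+^2+2\,dt_+d\tau+r^2d\Omega^2,\qquad -N\,dt=-N\,dt_++\frac{d\tau}{N+b}.\tag{3.6}
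$$

We call $\tau=0$ a *universal horizon of class $C^J$* if $N,b,r$ are $C^J$ functions of $\tau$ up to $\tau=0$, with

$$
N=0,\qquad dN/d\tau=\kappa>0,\qquad b>0,\qquad r=r_h>0
$$

there. Both tensors in (3.6) are then regular. For $J\ge2$ the spacetime curvature, the extrinsic curvature and the acceleration are finite at the horizon.

The surface $\tau=0$ is a spacelike leaf, and $t\to+\infty$ as it is approached. A signal that does not run backwards in preferred time cannot reach the exterior from it, whatever its dispersion relation.

## 4. No higher-derivative terms

For $\epsilon=\alpha=0$, the stationary maximal slicing of Schwarzschild is a solution [15,10]:

$$
N^2=r'^2=1-\frac{2M}r+\frac{c^2}{r^4},\qquad b=\frac c{r^2},\qquad\theta=0 .\tag{4.1}
$$

For $c^2=27M^4/16$ and $c>0$ it has a universal horizon, with $r_h=3M/2$ and $\kappa M=2\sqrt2/3$.

For $\epsilon=0$ and $\alpha>0$, equation (3.3) gives $(q-\Omega_0)y_1=S$. This degenerates at the spin-0 horizon $q=\Omega_0$. The regular solutions are known numerically [7,8]. We need an existence proof together with nondegeneracy, and give one in appendix B.

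**Proposition 1.** *Let $m>0$ and $\epsilon=0$. There is $\alpha_0(\lambda)\in(0,2)$ such that for $0<\alpha<\alpha_0$ the field equations have a smooth solution on $\mathbb R$, labelled by an index $0$, with these properties.*

*(a) $v_0>0$ and $v_0'<0$. Hence $q_0=\Omega_0$ at exactly one point $\ell_*$.*

*(b) As $\ell\to-\infty$, $a_0\to\kappa>0$. With $x=e^{\kappa\ell}$, the functions $N_0/x$, $b_0$, $r_0$, $\theta_0$, $a_0$, $\rho_0/x$ and $y^0/x^2$ are smooth in $x$ up to $x=0$. The first three are positive there.*

*(c) As $\ell\to+\infty$, $N_0\to1$, $r_0\rho_0\to1$ and $r_0^2a_0\to M_0>0$. Moreover $\rho_0=O(\ell^{-1})$, $a_0,v_0=O(\ell^{-2})$, $\theta_0=O(\ell^{-3})$ and $y^0=O(\ell^{-4})$. The same bounds hold for all derivatives.*

*(d) The linearized equations have a solution with $\delta y$ bounded near $\ell_*$ for which $\delta(v,\theta/\rho,a/\rho)$ is unbounded as $\ell\to+\infty$.*

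*As $\alpha\to0$, $\kappa M_0\to2\sqrt2/3$ and $r_h/M_0\to3/2$.*

## 5. The original theory

**Theorem 2.** *Let $\alpha=0$ and $\lambda\ne1$. Let $V_4,V_6$ be arbitrary polynomials in $R_{ij}$, plus any multiple of the squared Cotton tensor. For every sufficiently large $M/\epsilon$ there is an asymptotically flat solution with mass parameter $M$ and a universal horizon. It continues analytically across the horizon as a solution.*

*Proof.* The Cotton tensor vanishes on (1.2), so its square does not contribute. Use $r$ as coordinate, and put $f=r'^2$ and $N=\hat N\sqrt f$. A dot denotes $d/d\ln r$. The sectional curvatures are $\chi_1=(1-f)/r^2$ and $\chi_2=\chi_1+\frac12\dot\chi_1$.

The potential is a polynomial $V(\chi_1,\chi_2)=2\chi_1+4\chi_2+O(\epsilon^2)$. The reduced action is $\int d\ln r\;r^3\hat N(T+V)$, with $k=b/(r\hat N)$ and $j=\dot b/(r\hat N)$. Put $\nu=d\ln\hat N/d\ln r$. Varying $\hat N$, $\chi_1$ and $b$ gives the first, second and last of

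$$
V=T,\qquad\nu=\frac{2\,\partial_1V}{\partial_2V}-1-\frac{d\ln\partial_2V}{d\ln r},
$$

$$
\dot\chi_1=2(\chi_2-\chi_1),\qquad\dot k=\theta-3k-\nu k,\qquad\dot\theta=2k\nu/\mu .\tag{5.1}
$$

The other two are identities. The equation for $r$ follows from (A.1). Autonomy in $\ln r$ was observed in [6] for the action studied there.

Near $\chi_1=k=\theta=0$, the relation $V=T$ determines $\chi_2$ analytically in $(\chi_1,k,\theta)$. Substitute (5.1) into the formula for $\nu$. The result is linear in $\nu$, with coefficient $1+O(k^2+\theta^2)$. So $\nu$ is also analytic, and it vanishes at the origin.

Thus (5.1) is an analytic autonomous system with eigenvalues $-3,-3,0$. On its two-dimensional stable manifold the linear part is $-3$ times the identity. There are no resonances, so Poincaré's theorem linearizes the flow there analytically.

By dimensional analysis, $\epsilon^2\chi_1$, $\epsilon k$ and $\epsilon\theta$ are then convergent power series in $\epsilon^2M/r^3$ and $\epsilon c/r^3$, with $\epsilon$-independent coefficients. Here $M$ and $c$ are integration constants. The symmetry $(k,\theta)\to-(k,\theta)$ makes $\chi_1$ even in $c$.

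Fix $M$, keep $c$ bounded and let $\epsilon\to0$. The series converge on $r\ge M$, and uniformly there, with derivatives,

$$
f=1-\frac{2M}r+\frac{c^2}{r^4}+O(\epsilon^2),\qquad\hat N=1+O(\epsilon^2),\qquad b=\frac c{r^2}+O(\epsilon^2).
$$

At the double zero of (4.1), the Jacobian of $(f,\partial_rf)$ with respect to $(r,c)$ is $-2c\,r^{-4}\partial_r^2f\ne0$. So for small $\epsilon$ there are $c$ and $r_h$ for which $f$ has a nondegenerate double zero at $r_h$ and is positive beyond it.

Then $N$ is $r-r_h$ times a positive analytic function, and $d\tau=\hat N\,dr$. Hence (3.6) is analytic across $r_h$. The series also give (3.5). ∎

For $c=0$ the shift vanishes, and the series describe the asymptotically flat branch of [3], extended to all cubic couplings.

## 6. The generic case

**Theorem 3.** *Let $0<\alpha<\alpha_0(\lambda)$, let (H) hold, and let $J\ge2$ be an integer. There is $\delta>0$ with the following property. For every $\kappa>0$ with $\kappa\epsilon\le\delta$, the field equations of (1.1) have a smooth solution (1.2) on $\ell\in\mathbb R$ such that:*

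*(i) it is asymptotically flat;*

*(ii) $\ell\to-\infty$ is a universal horizon of class $C^J$, with $dN/d\tau=\kappa$;*

*(iii) $\kappa M$ and $\kappa r_h$ differ from their values in Proposition 1 by $O(\kappa^2\epsilon^2)$.*

By rescaling lengths, we may keep the solution of Proposition 1 fixed and let $\epsilon\to0$. This section solves (3.2) and (3.3). Section 7 checks (3.4) and the behaviour at the two ends.

### 6.1 Variables and norms

Write $n=N_0$ and $w=n^{-1/2}r_0^2$. The unknown is $X=(U,Y)$, where

$$
U=\Big(n(v-v_0),\ r_0(\theta-\theta_0),\ \frac{r_0}n(\rho-\rho_0),\ r_0(a-a_0),\ r_0^2\zeta-1\Big),\qquad Y=w(y-y^0).
$$

We impose

$$
U(+\infty)=0,\qquad U_1(-\infty)=U_4(-\infty)=0 .\tag{6.1}
$$

The last two conditions fix the origin of $\ell$ and the value of $\kappa$.

Let $\mathcal B$ denote the smooth functions that are bounded together with all their derivatives. By Proposition 1, the functions $n$, $1/r_0$, $b_0$, $r_0\theta_0$, $r_0\rho_0/n$, $r_0a_0$ and $r_0^4y^0/n^2$ lie in $\mathcal B$. Also $Y^0=wy^0$ lies in every Sobolev space $H^s=H^s(\mathbb R)$.

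Equations (3.2) become

$$
\begin{aligned}
U_1'&=\frac n{r_0}U_2-2\rho_0U_1-\frac{b_0+U_1}{r_0}\,(U_4+2nU_3),\\
U_2'&=\rho_0U_2-\frac{2r_0}{\mu n}\Big[(b_0+U_1)\frac{Y_1}w+y_1^0U_1\Big],\\
U_3'&=\frac{r_0Y_1}{nw}-\rho_0U_3+\Big(\frac{\rho_0}n+\frac{U_3}{r_0}\Big)U_4-\frac n{r_0}U_3^2,\\
U_4'&=\frac{r_0Y_2}w-\rho_0U_4-2n\Big(a_0+\frac{U_4}{r_0}\Big)U_3,\\
U_5'&=-\frac{2n}{r_0}(1+U_5)U_3 .
\end{aligned}\tag{6.2}
$$

They have the form

$$
n^{-1/2}r_0U'=\mathsf A(U)Z,\qquad Z=\big(n^{1/2}U,\ n^{-1/2}U_4,\ Y_1/n,\ Y_2\big),
$$

where $\mathsf A$ is affine in $U$ with coefficients in $\mathcal B$. Similarly,

$$
w\big[S-S_0-(q-q_0)y_1^0\big]=n^{-1/2}\,\Pi(U),
$$

where $\Pi$ is a polynomial with coefficients in $\mathcal B$ and $\Pi(0)=0$. We write its linear part as $l\cdot U$. By (c), $l\to0$ as $\ell\to+\infty$.

Let $\Lambda^2=1+\epsilon^2D^2$. The space $\mathcal X^s$ consists of the $X$ that obey (6.1) and have finite norm

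$$
\|X\|_s=\|n^{-1/2}r_0U'\|_{H^s}+\|\Lambda^2Y\|_{H^s}+\|Y_1/n\|_{H^s}.
$$

Hardy's inequality at the two ends, with (6.1), gives

$$
\|U\|_\infty+\|U'\|_{H^s}+\|n^{1/2}U\|_{H^{s+1}}+\|n^{-1/2}(U_1,U_4)\|_{H^{s+1}}\le C\|X\|_s .\tag{6.3}
$$

In particular, for $s\ge1$, multiplication by a component of $U$ is bounded on $H^i$ for $0\le i\le s+1$.

The space $\mathcal Y^s$ of sources consists of the pairs $\mathcal F=(F^0,F)$ with

$$
F^0\in H^s,\qquad F=\Lambda^2F^a+e_1F^b/n,\qquad F^a,F^b\in H^{s+1}.
$$

Its norm is the infimum, over such decompositions, of the sum of the three Sobolev norms. The extra derivative on $F$ compensates for a loss at the spin-0 horizon.

### 6.2 The linear problem

Multiply (3.3) by $w$ and subtract the background equation. Define

$$
\mathcal LX=\Big(n^{-1/2}r_0U'-\mathsf A(0)Z,\ \ \big[\mathsf M(\epsilon D)+q_0e_1e_1^T+H\big]Y-n^{-1/2}(l\cdot U)\,e_1\Big).\tag{6.4}
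$$

The operator

$$
H=\epsilon^2h_1\partial_\ell+\epsilon^4h_3\partial_\ell^3
$$

collects the terms $\epsilon^2Y'$ and $\epsilon^4Y'''$ with background coefficients. They come from $G_4$, $G_6$ and from commuting $w$ with $\mathsf M$. The entries of $h_1$ and $h_3$ are linear combinations of $a_0$ and $\rho_0$.

**Lemma 4.** *For $\epsilon=0$ and every integer $s\ge0$, the equation $\mathcal LX=\mathcal F$ has a unique solution $X\in\mathcal X^s$ for each $\mathcal F\in\mathcal Y^s$. It satisfies $\|X\|_s\le C_s\|\mathcal F\|_{\mathcal Y^s}$.*

**Lemma 5.** *Assume (H). There is $s_0$ such that, for each $s\ge s_0$, the same statement holds for all sufficiently small $\epsilon$. The constant $C_s$ is independent of $\epsilon$.*

Both lemmas are proved in appendix C. The second is the central step. Differentiating (6.4) $s+1$ times produces a term $s\,q_0'$, which has a definite sign because the infall speed increases inwards. For large $s$ it dominates the other terms of the same order, and it excludes the short stationary waves.

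This use of a commutator is borrowed from Friedrichs' positive systems [16], red-shift estimates [17] and radial point estimates [18].

### 6.3 The nonlinear problem

Fix $s\ge s_0$, and write (3.2) and (3.3) as $\mathcal LX=\mathcal N(X)$. We claim that, on the ball $\|X\|_s\le d\le\epsilon$,

$$
\|\mathcal N(0)\|_{\mathcal Y^s}\le C\epsilon^2,\qquad\|\mathcal N(X)-\mathcal N(\hat X)\|_{\mathcal Y^s}\le C\Big(\epsilon+\frac d\epsilon\Big)\|X-\hat X\|_s .\tag{6.5}
$$

There are four kinds of terms.

**1.** The terms $(\mathsf A(U)-\mathsf A(0))Z$ and $n^{-1/2}(\Pi(U)-l\cdot U)$ are at least quadratic. By (6.3), their Lipschitz constant is $O(d)$.

**2.** The displacement of the spin-0 horizon gives

$$
(q-q_0)Y_1=\frac mn\,(2b_0+U_1)\,(n^{-1/2}U_1)\,(n^{-1/2}Y_1).
$$

An integration by parts shows that

$$
\|n^{-1/2}f'\|^2\le\|f/n\|\,\|f''\|+C\|f/n\|^2 ,
$$

where unlabelled norms are in $L^2$. Taking $f=\partial_\ell^sY_1$ gives $\|n^{-1/2}Y_1\|_{H^{s+1}}\le C\epsilon^{-1}\|X\|_s$. So this term has the form $F^b/n$, with Lipschitz constant $O(d/\epsilon)$.

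**3.** Take a monomial of $G_d$ that does not involve $y$. After multiplication by $w$, it is $n^{-1/2}r_0^{-2}$ times a polynomial in $U$ with coefficients in $\mathcal B$. In the second component it has an extra factor $n$, by (P2).

Since $n^{1/2}r_0^{-2}\in H^{s+1}$, these terms lie in $\mathcal Y^s$. With their prefactors, their size and Lipschitz constant are $O(\epsilon^2)$.

**4.** Every other term is $\epsilon^2$ or $\epsilon^4$ times a polynomial, with coefficients in $\mathcal B$, in $U$ and the derivatives of $Y^0$ and $Y$. Each monomial contains a factor of the latter kind. For $i=0,1,2$ we have

$$
\|\Lambda^{-2}f\|_{H^{s+1}}\le C\epsilon^{-i}\|f\|_{H^{s+1-i}},\qquad\|Y\|_{H^{s+i}}\le C\epsilon^{-i}\|X\|_s .
$$

We estimate the $\epsilon^2$ terms in the algebra $H^s$, and the $\epsilon^4$ terms in the algebra $H^{s-1}$.

By (P1), the highest derivatives that occur are $\epsilon^2Y'$ and $\epsilon^4Y'''$. They occur linearly, with coefficients linear in $a,\rho,a_0,\rho_0$. Their background part is $H$, which is already in $\mathcal L$. The rest contains $a-a_0$ or $\rho-\rho_0$, and has Lipschitz constant $O(d)$.

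All remaining terms have Lipschitz constant $O(\epsilon)$. At $X=0$ only smooth background functions appear, and they contribute $O(\epsilon^2)$.

This proves (6.5). By Lemma 5, for small $\epsilon$ the map $\mathcal L^{-1}\mathcal N$ is a contraction of a ball of radius $d=C'\epsilon^2$. Its fixed point solves (3.2) and (3.3), with

$$
\|X\|_s\le C'\epsilon^2 .\tag{6.6}
$$

The solution is smooth, because (H) makes the leading coefficient of $\mathsf M$ invertible. It defines $r=\zeta^{-1/2}$, $N=\exp(-\int_\ell^\infty a)$ and $b=Nv$.

## 7. The asymptotics and the horizon in the generic case

### 7.1 Large distances

As $\ell\to+\infty$, both $U$ and $r^2y$ tend to zero, as do the derivatives of $r^2y$ that enter $\mathcal C$. Hence $r\rho\to1$ and $r^2\mathcal C\to0$. By (P3), $\mathcal C=0$ everywhere, so all the field equations hold.

Next write (3.3) as

$$
\mathsf M(\epsilon D)(y-y^0)=\big(S-S_0-qy_1+q_0y_1^0\big)e_1+\epsilon^2G_4+\epsilon^4G_6-\big(\mathsf M(\epsilon D)-\mathsf M(0)\big)y^0 .
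$$

On $\ell\ge1$, each term on the right, multiplied by $\ell^2$, is either $O(\ell^{-2})$ or a product of two $L^2$ functions. By (6.6), the total has $L^1$ norm $O(\epsilon^2)$.

By (H), $\mathsf M(p)^{-1}$ is rational, decays at infinity and has no real poles. So $\mathsf M(\epsilon D)^{-1}$ is convolution with a kernel bounded by $C\epsilon^{-1}e^{-c|\ell|/\epsilon}$. Applying it after a cutoff gives

$$
\int_1^\infty\ell^2\,|y-y^0|\,d\ell=O(\epsilon^2).
$$

Equations (3.2) imply

$$
(r^2a)'=r^2y_2,\qquad(r'/N)'=ry_1/N,\qquad(r^2b)'=Nr^2\theta,\qquad\theta=\frac2\mu\int_\ell^\infty vy_1\,d\ell .
$$

The first relation gives $r^2a\to M=M_0+O(\epsilon^2)$. The second gives $r'/N=1+o(1/r)$. The norm (6.6) gives $v=O(\ell^{-1/2})$. The last two relations improve this first to $O(\ell^{-3/2})$ and then to $O(\ell^{-2})$. This proves (3.5).

### 7.2 The horizon

By (6.6), $U$ has a limit at $\ell=-\infty$ of size $O(\epsilon^2)$. This completes the proof of (iii).

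Say that a function *has order $\sigma$* if it is a polynomial in $x=e^{\kappa\ell}$ plus a remainder that is $O(x^\sigma)$, together with a number of its $\ell$-derivatives. By (6.6), $U$ and $y$ have order $\frac12$, with $s-1$ derivatives. Both $y$ and $U_4$ vanish at $x=0$.

Suppose that $U$ and $y$ have order $\sigma\ge\frac12$. We raise the order by $\frac12$, at the cost of a fixed number of derivatives. Note that a product of two functions of order $\sigma$ that vanish at $x=0$ has order $\sigma+\frac12$.

Divide the first component of (3.3) by $q=m(b_0+U_1)^2/n^2$. This shows that $y_1/x^2$ has order $\sigma$.

In the second component, move to the left the terms linear in $y_2$ and its derivatives, with their coefficients evaluated at $x=0$. The equation becomes $\mathcal I(\partial_\ell)y_2=h$, where

$$
\mathcal I(\nu)=W(-i\epsilon\nu)+O\big(\epsilon(1+\epsilon|\nu|)^3\big).
$$

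By (P2), each term of $h$ contains $\rho$, or $y_1$ or one of its derivatives, or two factors vanishing at $x=0$. So $h$ has order $\sigma+\frac12$ and vanishes at $x=0$.

For small $\epsilon$, (H) implies that $\mathcal I$ has no zeros in the strip $|\mathrm{Re}\,\nu|\le(J+2)\kappa$. Solve for the polynomial part term by term, and for the remainder with the Green function. Homogeneous solutions bounded at $-\infty$ are $O(x^{J+2})$. Hence $y_2$ has order $\sigma+\frac12$, as long as $\sigma\le J+1$.

Integrating (6.2) from $-\infty$, first for $U_4$ and then for the other components, gives order $\sigma+\frac12$ for $U$.

If $s$ is large enough in terms of $J$, we reach order $J+1$ with $J$ derivatives. Then $a$, $r$ and $nv$ are $C^J$ in $x$ up to $x=0$. So are the positive functions $N/x$ and $b$. Since $d\tau/dx=N/(\kappa x)$, they are also $C^J$ in $\tau$. Finally, $dN/d\tau=a\to\kappa$. This proves (ii), and with it Theorem 3. ∎

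## 8. Discussion and further directions

Large black holes of the two-derivative theory survive the ultraviolet completion, at least for small $\alpha$. The only condition on the higher-derivative operators is (H), which can be read off from flat space.

The action of [12] has no six-derivative terms and does not satisfy (H). Theorem 3 therefore does not contradict that work. It does show that curvature-squared terms need not destroy the universal horizon in the complete theory.

Several questions remain open.

- Smallness of $\alpha$ is used only in Proposition 1. Sections 6 and 7 apply to any two-derivative black hole with properties (a)–(d). Observations require $\alpha$ to be very small [19], but we have not computed $\alpha_0$ or $\delta$.
- Theorem 3 constructs the exterior up to and including the horizon. We have not constructed an interior. A universal horizon is a Cauchy horizon [11], so the exterior is not expected to determine one.
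- We make no claim about stability. Non-spherical perturbations may make the horizon singular [9].
- Neither theorem covers black holes of size comparable to $\epsilon$, or a nonzero cosmological constant. Nor do they cover the theory that has $R\,\nabla^2R$ but no lapse gradients.

## Appendix A. The equations of motion

On (1.2), the spatial Ricci tensor has the eigenvalue $-2(\rho'+\rho^2)$ once and $\zeta-\rho'-2\rho^2$ twice. Also $a_i=a\nabla_i\ell$ and $\nabla_i\nabla_j\ell=\rho(g_{ij}-\nabla_i\ell\,\nabla_j\ell)$. So the potential $V$ is a polynomial in $\zeta,\rho,a$ and the derivatives of $\rho$ and $a$.

The reduced action is $\int d\ell\,Nr^2(T+V)$. After an integration by parts, the two-derivative part of $V$ is $2\zeta+2\rho^2+4a\rho+\alpha a^2$.

Let $\mathcal E_N,\mathcal E_r,\mathcal E_b,\mathcal C$ be the variations with respect to $\ln N$, $\ln r$, $b$ and $\ln\sqrt{g_{\ell\ell}}$, divided by $Nr^2$. Here $b$ is the proper radial shift. These are all the field equations allowed by the symmetry. Radial reparametrization invariance gives

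$$
(Nr^2\mathcal C)'=Nr^2\big(a\,\mathcal E_N+\rho\,\mathcal E_r+b'\mathcal E_b\big).\tag{A.1}
$$

We impose $\mathcal E_b=\mathcal E_r=\mathcal E_N-\mathcal C=0$. Then (A.1) gives (P3).

The definitions imply $k'=\rho(j-k)+vy_1$. For $\epsilon=0$ one finds (3.4) and

$$
\begin{aligned}
N\mathcal E_b&=-2(j-\lambda\theta)'-4\rho(j-k)=2(\mu\theta'+2vy_1),\\
\mathcal E_N-\mathcal C&=-4y_1-2\alpha y_2,\\
\mathcal E_r&=2T-4v(k-\lambda\theta)'-4\theta(k-\lambda\theta)-4y_1-4y_2-(4-2\alpha)a^2 .
\end{aligned}
$$

When $\mathcal E_b=0$, the last line equals $-2[(q+2)y_1+2y_2-S]$.

The terms $V_4,V_6$ do not contribute to $\mathcal E_b$. Their other contributions are homogeneous polynomials. At $\zeta=0$ these polynomials describe the planar geometry of section 2. So the potential contributes $-2\mathsf M(\epsilon D)(\rho',a')^T$ to the linear part of $(\mathcal E_r,\mathcal E_N)^T$ at $\zeta=0$.

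For each $V_d$ separately, (A.1) reads

$$
\mathcal C'=a(\mathcal E_N-\mathcal C)+\rho(\mathcal E_r-2\mathcal C).
$$

The right side has no linear monomials, so $\mathcal C_d$ has none. Replacing $(\rho',a')$ by $y$ changes only nonlinear monomials. This gives (3.3) and (P1).

If $\rho=0$ and $y=0$, then $a$ and $\zeta$ are constant. The same identity then forces $\mathcal E_N-\mathcal C=0$, which is (P2).

## Appendix B. Proof of Proposition 1

### B.1 The region containing both horizons

Use $u=1/v$ as the independent variable. It obeys $u'=uh$, with $h=a-ju$. The spin-0 horizon is at $u=\gamma$, where $\gamma^2=m/\Omega_0=\alpha m/(4-2\alpha)$.

Set $y_1=-u^2\eta/\Omega_0$ and $y_2=-2y_1/\alpha$. Then (3.3) reduces to $S=(u^2-\gamma^2)\eta$, and (3.2) becomes

$$
h\frac{dk}{du}=k(j-k)-\frac{\gamma^2\eta}m,\qquad h\frac{d\theta}{du}=\frac{2\gamma^2\eta}{m\mu},\qquad h\frac{da}{du}=\frac{u\eta}{2-\alpha}-2ak .\tag{B.1}
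$$

These equations also make sense at $\alpha=\gamma=0$. For arbitrary $y_1$, differentiation gives

$$
S'=(2\Omega_0a-2mvj)\,y_1+4\rho\big[(2-\alpha)a^2-2(j-k)^2\big].\tag{B.2}
$$

Equivalently,

$$
\frac{dS}{du}=\Phi-2u\eta+\frac{2j}h\big[S-(u^2-\gamma^2)\eta\big],\qquad\Phi=\frac{4k\big[(2-\alpha)a^2-2(j-k)^2\big]-2jS}h .\tag{B.3}
$$

We close (B.1) by defining

$$
\eta(u)=\frac{\int_\gamma^u(t^2-\gamma^2)\Phi\,dt}{(u^2-\gamma^2)^2}=\frac1{(u+\gamma)^2}\int_0^1\sigma\big(2\gamma+\sigma(u-\gamma)\big)\,\Phi\big(\gamma+\sigma(u-\gamma)\big)\,d\sigma .\tag{B.4}
$$

At $u=\gamma$ we take $k=1$, $\theta=\vartheta$ small, and $a\approx\sqrt6$ fixed by $S=0$.

By (B.3) and (B.4), the difference $S-(u^2-\gamma^2)\eta$ obeys a homogeneous linear equation and vanishes at $u=\gamma$. So it vanishes identically, and we obtain solutions of (3.3).

From (B.4), $|\eta|\le\sup|\Phi|/(u+\gamma)$. Hence $\Phi\mapsto(u\eta,\gamma^2\eta)$ is bounded on continuous functions, uniformly in small $\gamma$. The integrated form of (B.1) is therefore a contraction on a short interval $[0,u_1]$ independent of $\alpha$, and $h>0$ there.

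The solution is $C^1$ in $\vartheta$. By dominated convergence in (B.4), the solution and its $\vartheta$-derivative are continuous in $\alpha$ down to $\alpha=0$. At $\alpha=0$ we have $\theta\equiv\vartheta$. For $\vartheta=0$, uniqueness identifies the solution with the black hole (4.1), suitably scaled.

For $\gamma>0$, (B.1) and (B.4) show that $k,\theta,a,\eta$ are smooth on $[0,u_1]$. The relations $u'=uh$, $(\ln r)'=uk$ and $(\ln b)'=ju$ then give (b), with $\kappa=a|_{u=0}$.

### B.2 The outer region

For $u\ge u_1$, use $\Theta=\theta/\rho$ and $A=a/\rho$, and let a dot denote $d/d\ln r$. The ratio $\hat S=S/\rho^2$ is a quadratic form in $(v,\Theta,A)$. Put

$$
(\hat y_1,\hat y_2)=\frac y{\rho^2}=\frac{(\alpha,-2)\,\hat S}{\alpha q-4+2\alpha}.
$$

The equations are

$$
\dot v=\Theta-(A+2)v,\qquad\dot\Theta=\Theta(1-A-\hat y_1)-\frac{2v\hat y_1}\mu,\qquad\dot A=\hat y_2-A(1+A+\hat y_1).\tag{B.5}
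$$

This system is smooth in $\alpha$ near $0$. The origin is hyperbolic, with eigenvalues $-2,1,-1$, and its stable manifold is two-dimensional.

At $\alpha=0$ the plane $\Theta=0$ is invariant and contains the orbit (4.1). Along that orbit it coincides with the stable manifold. So, near the point $u=u_1$ of the orbit, the stable manifold is a smooth graph $\Theta=\psi(v,A,\alpha)$, with $\psi=0$ at $\alpha=0$.

Evaluate $\Theta-\psi$ on the solution of B.1 at $u=u_1$. At $\alpha=0$ it equals $\vartheta/\rho(u_1)$. The implicit function theorem gives $\vartheta(\alpha)$ for which the solution lies on the stable manifold.

The curve obtained by varying $\vartheta$ crosses that manifold transversally. The corresponding linearized solution therefore grows at infinity, which proves (d).

The system (B.5) is invariant under $(v,\Theta)\to-(v,\Theta)$. On the local stable manifold this gives $\Theta=v\,O(|v|+|A|)$, and so $\dot v/v=-2+O(|v|+|A|)$. On the remaining compact part of the orbit, $\dot v<0$ by continuity from $\alpha=0$. This proves (a).

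It also follows that $v,\Theta=O(r^{-2})$ and $A=O(r^{-1})$. By (B.5), the same bounds hold for the derivatives. Finally,

$$
\frac{d\ln(r\rho)}{d\ln r}=A+\hat y_1,\qquad\frac{d\ln N}{d\ln r}=A,\qquad\frac{d(rA)}{d\ln r}=O(r^{-1}).
$$

We may therefore normalize $r\rho\to1$ and $N\to1$, and then $\mathcal C=0$ by (P3). The limit $M_0=\lim rA$ exists. It is continuous in $\alpha$, because the estimates are uniform. This gives (c) and the limiting values. ∎

## Appendix C. The linear problem

### C.1 Proof of Lemma 4

The component $U_5$ enters no other linearized equation and is found last, by integration from $+\infty$. We omit it. At $\epsilon=0$ we have $nF_1,F_2\in H^{s+1}$, and

$$
Y_2=\frac{F_2-2Y_1}\alpha,\qquad\Delta\,Y_1=\Gamma\equiv n^{-1/2}\,l\cdot U+F_1-\frac{2F_2}\alpha,\qquad\Delta=q_0-\Omega_0 .
$$

Below, "data" means a function bounded in $H^s$ by $\|\mathcal F\|_{\mathcal Y^s}$. We divide the line into three intervals. On each we find a particular solution with the required bound, and count the admissible homogeneous solutions.

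*Left of $\ell_*$.* Here $|\Delta|\ge c/n^2$, so $Y_1/n=O(n^{1/2})U+\text{data}$. By (6.2),

$$
U_4'=O(n)U+n^{1/2}\,\text{data},\qquad U_i'=O(n)U+O(1)U_4+n^{1/2}\,\text{data}\quad(i\le3).
$$

Integration from $-\infty$, first for $U_4$, is a contraction in the supremum norm sufficiently far to the left. The values $U_2(-\infty)$ and $U_3(-\infty)$ are free. There are two homogeneous solutions.

*Near $\ell_*$.* By (B.2), the coefficient of $Y_1$ in $\Gamma'$ is

$$
2\Omega_0a_0-2mv_0j_0=-\Delta'-2a_0\Delta .
$$

Hence $(\Delta\Gamma)'=\Delta B$, where $B$ is a smooth linear function of $U$ plus data. It follows that

$$
Y_1=\Delta^{-2}\int_{\ell_*}^\ell\Delta B\,d\ell .
$$

Since $\Delta$ has a simple zero, this is a Hardy operator, bounded on $H^s$. Inserting it in the equations for $U$ gives a contraction on a short interval.

For the resulting solution, $(\Gamma-\Delta Y_1)'=2a_0(\Gamma-\Delta Y_1)$. So it solves the original problem exactly when $\Gamma(\ell_*)=0$. This is one nontrivial linear condition on $U(\ell_*)$, because $\Delta'(\ell_*)\ne0$ forces $l(\ell_*)\ne0$. There are three homogeneous solutions.

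*Right of $\ell_*$.* Here $Y=o(1)U+\text{data}$, and

$$
\ell\,U'=(U_2-2U_1,\ U_2,\ U_4-U_3,\ -U_4)+o(1)U+\text{data}.
$$

The limiting matrix has eigenvalues $-2,1,-1,-1$. We need $\ell^{1/2}U\in L^2(d\ln\ell)$, and no eigenvalue equals $-\frac12$. So the system for $\ell^{1/2}U$ has an exponential dichotomy in $\ln\ell$ [20]. This gives a particular solution and three homogeneous ones.

On the two outer intervals, higher derivatives are bounded directly from the equations.

*Matching.* Continuity of $U$ at the two junctions gives eight linear equations for $2+3+3$ coefficients. It remains to show that the homogeneous problem has only the zero solution.

The three solutions regular at $\ell_*$ are the translation in $\ell$, the dilatation $(v,\theta,\rho,a)(\ell)\to(v,c\theta,c\rho,ca)(c\ell)$, and the solution of Proposition 1(d). The first two have bounded $\delta(v,\theta/\rho,a/\rho)$ at $+\infty$, so $U(+\infty)=0$ removes the third.

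The dilatation changes $\kappa$, so $U_4(-\infty)=0$ removes it. The translation has $U_1(-\infty)=-\kappa\,b_0(-\infty)\neq0$, so it is removed as well. ∎

### C.2 Proof of Lemma 5

We first prove the estimate, for two families of operators.

1. $H$ is replaced by $\sigma H$, with $0\le\sigma\le1$.
2. $H$ is dropped. In $\mathsf M$ and $\Lambda$, the operator $\epsilon D$ is replaced by the Fourier multiplier $\sigma\epsilon p\,\mathbf 1_{|p|\le K}$, with $0\le\sigma\le1$.

All constants are uniform in $\epsilon\le1$, $\sigma$ and $K$. The constants $C_0$ and $C_1$ are also independent of $s$.

Let $X\in\mathcal X^s$ and $\mathcal LX\in\mathcal Y^s$. Put

$$
\varphi=\partial_\ell^sY,\qquad\mathcal M=\mathsf M+q_0e_1e_1^T,\qquad\mathcal R=\|X\|_{s-1}+\|\mathcal LX\|_{\mathcal Y^s}.
$$

Let $E$ be the space with norm $\|\varphi\|_E=\|\Lambda^2\varphi\|+\|\varphi_1/n\|$. Let $E^*$ be its dual under the $L^2$ pairing $\langle\cdot,\cdot\rangle$.

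**Step 1: differentiation.** The first component of (6.4), with (6.3), gives

$$
\|\partial_\ell^s(n^{-1/2}r_0U')\|\le C_0\|\varphi\|_E+C_s\mathcal R .\tag{C.1}
$$

Differentiate the second component $s$ times and $s+1$ times. We claim that

$$
\|\mathcal M\varphi\|_{E^*}\le C_s\mathcal R,\qquad\|(\mathcal M\varphi)'+s\,q_0'\varphi_1e_1\|_{E^*}\le C_0\|\varphi\|_E+C_s\mathcal R .\tag{C.2}
$$

To check this, note that $\|\epsilon^2f''\|_{E^*}\le\|f\|$ in the first family, and $\|fe_1\|_{E^*}\le\|nf\|$ in both. There are three kinds of terms.

- All derivatives of $q_0$ are $O(n^{-2})$. So the Leibniz terms from $q_0Y_1$ that are not displayed are bounded by $C_s\|X\|_{s-1}$.
- We have $\partial_\ell^{s+1}HY=\epsilon^2\partial_\ell^2\big(h_1\varphi+\epsilon^2h_3\varphi''+\dots\big)$. The omitted terms, and $\partial_\ell^sHY$, are bounded by $C_s\|X\|_{s-1}$.
- The top part of $\partial_\ell^{s+1}(n^{-1/2}l\cdot U)$ is bounded by a multiple of $\|n^{1/2}\partial_\ell^{s+1}U\|$, which (C.1) controls. Its other parts, and $\partial_\ell^s(n^{-1/2}l\cdot U)$, are bounded by $C_s\|X\|_{s-1}$.

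Factors depending on $s$ arise only when a derivative falls on a coefficient. Apart from the displayed term $s\,q_0'$, such terms are of lower order. This proves (C.2).

**Step 2: the commutator.** We have

$$
\langle(\mathcal M\varphi)',\varphi\rangle=\tfrac12\langle q_0'\varphi_1,\varphi_1\rangle .
$$

To justify this, replace the derivative by the symmetric difference quotient with step $t$. The constant symmetric operator $\mathsf M$ contributes zero. The term $q_0$ contributes

$$
\int\frac{q_0(\ell+t)-q_0(\ell)}{2t}\,\varphi_1(\ell)\,\varphi_1(\ell+t)\,d\ell .
$$

Translations are strongly continuous on $E$ and $E^*$, so we may let $t\to0$.

Pairing the second expression in (C.2) with $\varphi$ now gives

$$
\big(s+\tfrac12\big)\langle-q_0'\varphi_1,\varphi_1\rangle\le C_0\|\varphi\|_E^2+C_s\mathcal R\|\varphi\|_E .\tag{C.3}
$$

**Step 3: ellipticity.** Regard $Q,W,\Omega$ as Fourier multipliers, and set

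$$
\tilde\varphi=\varphi_2+\frac QW\varphi_1,\qquad\varphi^\sharp=\Big(\varphi_1,\ -\frac QW\varphi_1-\tilde\varphi\Big).
$$

By (H), $Q/W$ is bounded, so $\|\varphi^\sharp\|_E\le C\|\varphi\|_E$. Direct multiplication gives

$$
\langle\Omega\varphi_1,\varphi_1\rangle+\langle W\tilde\varphi,\tilde\varphi\rangle=\langle q_0\varphi_1,\varphi_1\rangle-\langle\mathcal M\varphi,\varphi^\sharp\rangle .
$$

By (H), the left side is at least $c_0\big(\|\Lambda^2\varphi_1\|^2+\|\Lambda^2\tilde\varphi\|^2\big)$.

Proposition 1 shows that $q_0'<0$, that $-q_0'/q_0\to2\kappa$ at $-\infty$, and that $q_0\to0$ at $+\infty$. Hence, pointwise,

$$
q_0\le\tfrac12c_0+C(-q_0'),\qquad n^{-2}\le C(1+q_0).
$$

With the first bound in (C.2), these give

$$
\|\varphi\|_E^2\le C_1\langle-q_0'\varphi_1,\varphi_1\rangle+C_s\mathcal R\|\varphi\|_E .\tag{C.4}
$$

Take $s\ge s_0=\max(5,2C_0C_1)$. Then (C.3) and (C.4) give $\|\varphi\|_E\le C_s\mathcal R$. Together with (C.1),

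$$
\|X\|_s\le C_s\big(\|X\|_{s-1}+\|\mathcal LX\|_{\mathcal Y^s}\big).
$$

**Step 4: removal of the lower norm.** By interpolation, $\|X\|_{s-1}$ may be replaced by the norm of $X$ with $s=0$ and $\epsilon=0$.

Let $\mathcal L_0$ be the operator at $\epsilon=0$. The difference $\mathcal L-\mathcal L_0$ acts only on $Y$, and maps $H^5$ to $H^1$ with norm $O(\epsilon^2)$. Lemma 4 therefore bounds this lowest norm by

$$
C\big(\|\mathcal LX\|_{\mathcal Y^s}+\epsilon^2\|Y\|_{H^5}\big).
$$

For small $\epsilon$ the last term is absorbed, and we obtain

$$
\|X\|_s\le C_s\|\mathcal LX\|_{\mathcal Y^s}.\tag{C.5}
$$

**Step 5: existence.** Fix $K$ in the second family. Its norms are then equivalent to those at $\epsilon=0$. Its operators differ from $\mathcal L_0$ by bounded maps $\mathcal X^s\to\mathcal Y^s$ that are norm-continuous in $\sigma$. By Lemma 4, (C.5) and the method of continuity, the operator with $\sigma=1$ is onto.

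Given $F=\Lambda^2F^a+e_1F^b/n$, solve this problem with the truncated $\Lambda$ in the source. By (C.5), the solutions are bounded uniformly in $K$. A weak limit as $K\to\infty$ lies in $\mathcal X^s$ and solves the untruncated equation without $H$.

Finally, $H$ is a bounded map $\mathcal X^s\to\mathcal Y^s$. The method of continuity in the first family therefore restores it. Uniqueness follows from (C.5). ∎
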